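\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,palatino}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathrm{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Lsc}{Lsc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Paths, selections, and the Cuntz semigroup]{Paths, selections, and the Cuntz semigroup of $\CC_0(X,A)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Antoine, Perera and Santiago that $\Cu(\CC_0(X,A))\cong\Lsc(X,\Cu(A))$ when $X$ is a second countable, locally compact Hausdorff space of dimension at most one and $A$ is a separable C$^*$-algebra of stable rank one all of whose ideals have trivial $\mathrm{K}_1$. We express Cuntz comparison by an invertibility condition, whose solutions form a path connected set for an essentially algebraic reason. Injectivity and surjectivity then follow from a single elementary selection lemma.
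\end{abstract}

\maketitle

\section*{Introduction}

The Cuntz semigroup $\Cu(A)$ records how positive elements compare in the stabilisation of a C$^*$-algebra $A$. It goes back to \cite{cu}, and the category Cu in which it is now studied is due to Coward, Elliott and Ivanescu \cite{CEI}. For an algebra of functions $\CC_0(X,A)$, one would like to read off a Cuntz class from its values at the points of $X$. This leads to the map
\[
\alpha\colon\Cu(\CC_0(X,A))\longrightarrow\Lsc(X,\Cu(A))\,,\qquad\alpha([a])(x)=[a(x)]\,,
\]
with values in the lower semicontinuous functions. Robert \cite{robert} studied it for $A=\C$, and Tikuisis \cite{tikuisis} for certain simple algebras. The main theorem of Antoine, Perera and Santiago, \cite[Theorem 3.4]{APS}, says that $\alpha$ is an isomorphism if $X$ is second countable and one-dimensional, $A$ is separable of stable rank one, and all ideals of $A$ have trivial $\mathrm{K}_1$.

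The proof in \cite{APS} starts with the interval. There, approximate solutions of $a=r^*br$ are aligned by unitaries and then patched, using perturbation results from \cite{CES} and \cite{RS}. Two theorems on pullbacks lead from the interval to finite graphs, and inverse limits lead from graphs to general spaces. The argument also needs to know in advance that $\Lsc(X,\Cu(A))$ belongs to Cu and is continuous in the variable $X$. This is established in \cite[Section 5]{APS} through piecewise characteristic functions and an induction on dimension. The later extension to continuous fields in \cite{ABP}, and the variants for simple algebras in \cite{ADPS}, rely on these pullback and perturbation results. A direct partition of unity argument is available for arbitrary $A$, but in dimension one it turns pointwise subequivalence only into $a\precsim b\oplus b$ (see \cite[Section 3]{SV}).

In this paper we prove \cite[Theorem 3.4]{APS} in full (Theorem \ref{thm:main}), working on $X$ itself. The main simplification is to replace the condition $\|a-r^*br\|<\epsilon$ by the weaker condition that
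\[
r^*br+(\epsilon-a)_+\ \text{ is invertible.}
\]
This is still an open condition, and it still implies $(a-\epsilon)_+\precsim b$. Its advantage is that it is algebraic: it says that $b^{1/2}r$ is left invertible modulo a left ideal. Two solutions can therefore be compared exactly, and no perturbation result is required. Nor do we use pullbacks, graphs, limits of spaces, or any structure theory of $\Lsc(X,\Cu(A))$. That this semigroup belongs to Cu comes out as a consequence.

Section 1 lists the standard facts that we quote and proves two short lemmas, one on stable rank one and one on continuous selections. In Section 2 we show that the solutions of the condition above form a path connected set, and deduce that $\alpha$ is an order embedding. In Section 3 a second use of the selection lemma gives surjectivity.

Several ingredients are classical. Moving one unimodular element to another by means of a stable range condition is the idea behind the cancellation theorems of Bass and Warfield \cite{bass,warfield}. The selection lemma is a one-dimensional instance of the method of Michael and Uspenskij \cite{michael,uspenskij} (see also \cite[Section 3]{gutev}). As in \cite{APS}, the hypothesis on $\mathrm{K}_1$ enters through theorems of Brown and Rieffel, and the locally compact case is handled by compactification.

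\section{Preliminary results and definitions}

\subsection{The Cuntz semigroup}

For positive elements $a,b$ of a C$^*$-algebra $D$, write $a\precsim b$ if $a$ is a limit of elements $r^*br$ with $r\in D$, and $a\sim b$ if $a\precsim b\precsim a$. Put $\Her(b)=\overline{bDb}$. Ideals are closed and two-sided unless we say otherwise. We use the following facts freely.

\begin{proposition}[{\cite[Section 2]{rordam}, \cite[Section 2]{KR}}]\label{prop:basic}
Let $a,b\in D_+$.
\begin{enumerate}[{\rm (i)}]
\item If $a\in\Her(b)$, for instance if $a\leq b$, then $a\precsim b$. In particular $a\sim a^2$.
\item If $\|a-b\|<\epsilon$, then $(a-\epsilon)_+\precsim b$.
\item If $(a-\epsilon)_+\precsim b$ for all $\epsilon>0$, then $a\precsim b$.
\item If $a,b$ lie in an ideal $I$ and $a\precsim b$ in $D$, then $a\precsim b$ in $I$.
\end{enumerate}
\end{proposition}

The semigroup $\Cu(A)=(A\otimes\K)_+/\!\sim$ is ordered by $\precsim$, and its addition is the orthogonal sum. One writes $s\ll t$ if every increasing sequence whose supremum dominates $t$ has a term that dominates $s$. The objects of the category Cu are the positively ordered abelian monoids in which increasing sequences have suprema, each element is the supremum of a $\ll$-increasing sequence, and addition respects both suprema and $\ll$. The morphisms preserve all this structure.

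\begin{theorem}[\cite{CEI}]\label{thm:CEI}
The assignment $A\mapsto\Cu(A)$ is a functor into $\Cu$. For $a\in(A\otimes\K)_+$ and $\epsilon>0$, one has $[(a-\epsilon)_+]\ll[a]$ and $[a]=\sup_n[(a-1/n)_+]$.
\end{theorem}

If $s\ll[a]$, then $s\leq[(a-2\epsilon)_+]$ for small $\epsilon$. Hence
\begin{equation}\label{eq:cut}
s\ll[a]\quad\Longrightarrow\quad s\ll[(a-\epsilon)_+]\ll[a]\ \text{ for all small enough }\epsilon>0\,.
\end{equation}
In particular, if $s_1,s_2\ll t$, there is $t'$ with $s_1,s_2\ll t'\ll t$.

Let $\Lsc(X,\Cu(A))$ be the set of functions $f\colon X\to\Cu(A)$ for which $\{x\mid s\ll f(x)\}$ is open for every $s\in\Cu(A)$. Functions are compared and added pointwise. We identify $\CC_0(X,A)\otimes\K$ with $\CC_0(X,A\otimes\K)$. If $a$ is a positive element of this algebra and $s\ll[a(x)]$, choose $\epsilon>0$ with $s\ll[(a(x)-\epsilon)_+]$. Then $s\ll[a(y)]$ whenever $\|a(x)-a(y)\|<\epsilon$. Thus $\alpha$ takes values in $\Lsc(X,\Cu(A))$. By functoriality, applied to the point evaluations, $\alpha$ is additive and order preserving, and it takes suprema of increasing sequences to pointwise suprema.

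\subsection{Stable rank one}

\emph{From now on, $A$ is a separable C$^*$-algebra of stable rank one with $\mathrm{K}_1(I)=0$ for all ideals $I$ of $A$, and $D=A\otimes\K$.} For a C$^*$-subalgebra $B$ of $D$ we put $B^\sim=B+\C1$, inside the unitisation $D^\sim$. We write $\GL_0(B^\sim)$ for the path component of $1$ in the group of invertible elements of $B^\sim$.

We quote three general theorems.
\begin{enumerate}[{\rm (a)}]
\item A hereditary subalgebra of a separable C$^*$-algebra is stably isomorphic to the ideal that it generates \cite[Theorem 2.8]{brown}.
\item Stable rank one passes to ideals and is invariant under stable isomorphism \cite[Theorems 4.4 and 3.6]{rieffel83}.
\item If $B$ has stable rank one, then $\GL(B^\sim)/\GL_0(B^\sim)\cong\mathrm{K}_1(B)$ \cite[Theorem 2.10]{rieffel87}.
\end{enumerate}
They are used only in the next lemma. Its formula is the usual one for deriving Bass's condition from the density of invertibles (cf.\ \cite[Section 2]{rieffel83}).

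\begin{lemma}\label{lem:bass}
Let $B$ be a hereditary subalgebra of $D$, and let $v,w\in B$. Then there is $g\in\GL_0(B^\sim)$ with $g-v\in B^\sim(1-wv)$.
\end{lemma}

\begin{proof}
By (a), $B$ is stably isomorphic to an ideal of $A$. So $\mathrm{K}_1(B)=0$, and $B$ has stable rank one by (b). By (c), $\GL_0(B^\sim)$ is then dense in $B^\sim$. Choose $u\in\GL_0(B^\sim)$ with $\|(u-w)v\|<1$, and put
\[
g=u^{-1}\big(1+(u-w)v\big)=v+u^{-1}(1-wv)\,.\qedhere
\]
\end{proof}

\subsection{Selections}

A compact metric space has dimension at most one if every open cover has a finite open refinement such that no point lies in three of its members.

\begin{lemma}\label{lem:selection}
Let $X$ be a compact metric space of dimension at most one, and let $(\Omega_x)_{x\in X}$ be non-empty subsets of a topological space $Z$. Suppose that, for each $x\in X$, any two points of $\Omega_x$ are joined by a path that lies in $\Omega_y$ for all $y$ in some neighbourhood of $x$. Then there is a continuous map $\sigma\colon X\to Z$ with $\sigma(x)\in\Omega_x$ for all $x$.
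\end{lemma}

\begin{proof}
Call a point or a path of $Z$ \emph{admissible over} $V\subseteq X$ if it lies in $\Omega_y$ for all $y\in V$. By assumption, each point of $\Omega_x$ is admissible over a neighbourhood of $x$. So there are closed sets $F_1,\dots,F_n$ whose interiors cover $X$, and points $z_i$ admissible over $F_i$. Each $x\in F_i\cap F_j$ has a neighbourhood over which some path from $z_i$ to $z_j$ is admissible. The Lebesgue number lemma, applied to $X$ and to each of the compact sets $F_i\cap F_j$, gives $\delta>0$ such that, for every set $V\subseteq X$ of diameter less than $\delta$:
\begin{enumerate}[{\rm (i)}]
\item $V$ is contained in some $F_i$;
\item if $\varnothing\neq V\subseteq F_i\cap F_j$, some path from $z_i$ to $z_j$ is admissible over $V$.
\end{enumerate}

Cover $X$ by open sets $V_1,\dots,V_m$ of diameter less than $\delta$, with no point in three of them. Take a partition of unity $(\lambda_k)$ with $\supp\lambda_k\subseteq V_k$. Choose $i(k)$ with $V_k\subseteq F_{i(k)}$. Whenever $k<l$ and $V_k\cap V_l\neq\varnothing$, choose a path $\gamma_{kl}\colon[0,1]\to Z$ from $z_{i(k)}$ to $z_{i(l)}$ that is admissible over $V_k\cap V_l$. Define
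\[
\sigma(x)=\begin{cases}
z_{i(k)}&\text{if $x$ lies in $V_k$ only},\\
\gamma_{kl}(\lambda_l(x))&\text{if $x\in V_k\cap V_l$ with $k<l$}.
\end{cases}
\]
Then $\sigma(x)\in\Omega_x$, and $\sigma$ is continuous on the open sets $V_k\cap V_l$. If $x$ lies in $V_k$ only, it is outside the closed sets $\supp\lambda_l$ for $l\neq k$. Near $x$ we then have $\lambda_k=1$, so $\sigma$ is constant there, with value $z_{i(k)}$.
\end{proof}

\section{Cuntz comparison in $\CC(X,A)$}

\begin{definition}
For $a,b\in D_+$ and $\epsilon>0$, let
\[
W_\epsilon(a,b)=\{r\in D\mid r^*br+(\epsilon-a)_+\text{ is invertible in }D^\sim\}\,.
\]
\end{definition}

\begin{lemma}\label{lem:connected}
If $a\precsim b$, then $W_\epsilon(a,b)$ is non-empty and path connected.
\end{lemma}

\begin{proof}
Put $h=(\epsilon-a)_+$. Since $r^*br+h\geq\epsilon-(a-r^*br)$, any $r$ with $\|a-r^*br\|<\epsilon$ belongs to $W_\epsilon(a,b)$.

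Let $E=\overline{bD}$ and $B=\Her(b)$, so that $ED^\sim E^*\subseteq B$ and $B^\sim E\subseteq E$. We first show that the open subset
\[
U=\{\xi\in E\mid\xi^*\xi+h\text{ is invertible}\}
\]
of $E$ is path connected. Write $\equiv$ for congruence modulo the left ideal $D^\sim h^{1/2}$ (no closure is taken). Congruences may be multiplied on the left by elements of $D^\sim$. For $\xi\in E$ we have
\begin{equation}\label{eq:left}
\xi\in U\quad\Longleftrightarrow\quad p\xi\equiv1\ \text{ for some }p\in D^\sim\,.
\end{equation}
Indeed, if $\xi\in U$ we can take $p=(\xi^*\xi+h)^{-1}\xi^*$. Conversely, if $p\xi+qh^{1/2}=1$, then
\[
1=(p\xi+qh^{1/2})^*(p\xi+qh^{1/2})\leq2\|p\|^2\xi^*\xi+2\|q\|^2h\,,
\]
so $\xi^*\xi+h$ is invertible.

Let $\xi_0,\xi_1\in U$, and put $p_j=(\xi_j^*\xi_j+h)^{-1}\xi_j^*$. The elements $v=\xi_1p_0$ and $w=\xi_0p_1$ lie in $B$ and satisfy $v\xi_0\equiv\xi_1$ and $w\xi_1\equiv\xi_0$. Thus $(1-wv)\xi_0\equiv0$, and Lemma \ref{lem:bass} gives $g\in\GL_0(B^\sim)$ with
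\[
g\xi_0\equiv v\xi_0\equiv\xi_1\,.
\]
Let $(g_\tau)$ be a path of invertibles in $B^\sim$ from $1$ to $g$. Then $(g_\tau\xi_0)$ is a path in $E$ from $\xi_0$ to $g\xi_0$. It stays in $U$ by \eqref{eq:left}, because $(p_0g_\tau^{-1})(g_\tau\xi_0)\equiv1$. The segment from $g\xi_0$ to $\xi_1$ also stays in $U$, because all its points are congruent to $\xi_1$. So $U$ is path connected.

Finally, $W_\epsilon(a,b)=T^{-1}(U)$, where $T\colon D\to E$ is the linear map $Tr=b^{1/2}r$, which has dense range. Given $r,r'\in T^{-1}(U)$, join $Tr$ to $Tr'$ by a path in $U$. As $U$ is open, the path may be taken to be polygonal, with vertices in $T(D)$. Lift the vertices to $D$, using $r$ and $r'$ at the ends, and join consecutive lifts by segments. This is a path from $r$ to $r'$ in $T^{-1}(U)$.
\end{proof}

\begin{theorem}\label{thm:embedding}
Let $X$ be a compact metric space of dimension at most one, and let $a,b\in\CC(X,D)_+$. If $a(x)\precsim b(x)$ for all $x\in X$, then $a\precsim b$.
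\end{theorem}

\begin{proof}
Fix $\epsilon>0$. The sets $\Omega_x=W_\epsilon(a(x),b(x))$ are non-empty and path connected by Lemma \ref{lem:connected}. The set $\{(x,r)\mid r\in\Omega_x\}$ is open in $X\times D$. By compactness of $[0,1]$, a path in $\Omega_x$ therefore lies in $\Omega_y$ for all $y$ near $x$.

Lemma \ref{lem:selection} now gives $r\in\CC(X,D)$ such that $r^*br+(\epsilon-a)_+$ is invertible at every point. As $X$ is compact, $r^*br+(\epsilon-a)_+\geq\delta1$ for some $\delta>0$. Multiply on both sides by $e=(a-\epsilon)_+$, which is orthogonal to $(\epsilon-a)_+$. We get
\[
\delta e^2\leq(re)^*b(re)\,.
\]
Hence $(a-\epsilon)_+\precsim b$ for every $\epsilon>0$, and so $a\precsim b$.
\end{proof}

\section{The Cuntz semigroup of $\CC_0(X,A)$}

For surjectivity we apply Lemma \ref{lem:selection} with $Z=D_+$. The necessary paths come from conjugating a cut-down into a hereditary subalgebra, as in \cite[Proposition 2.4]{rordam} and \cite[Lemma 2.5]{APS}.

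\begin{lemma}\label{lem:path}
Let $c,d\in D_+$ and $s\in\Cu(A)$ satisfy $s\ll[c]\leq[d]$. Then $c$ is joined to $d$ by a path in $\{z\in D_+\mid s\ll[z]\leq[d]\}$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ such that $e=(c-\epsilon)_+$ satisfies $s\ll[e]$. Take $r\in W_\epsilon(c,d)$, and put
\[
v=dr\,,\qquad w=\big(r^*dr+(\epsilon-c)_+\big)^{-1}r^*\,.
\]
Since $(\epsilon-c)_+e=0$, we have $wve=e$. Lemma \ref{lem:bass}, with $B=D$, then gives $g\in\GL_0(D^\sim)$ with $ge=ve$. It follows that $geg^*=vev^*\in\Her(d)$. Let $(g_\tau)$ be a path of invertibles from $1$ to $g$, and follow in turn the paths
\[
(c-\tau\epsilon)_+\,,\qquad g_\tau eg_\tau^*\,,\qquad(1-\tau)geg^*+\tau d\qquad(0\leq\tau\leq1)\,.
\]
Along the first, the class lies between $[e]$ and $[c]$. Along the second it equals $[e]$. Along the third it equals $[d]$ for $\tau>0$, since the element belongs to $\Her(d)$ and dominates $\tau d$.
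\end{proof}

For $X$ compact and $f\in\Lsc(X,\Cu(A))$, put
\[
P_f=\{a\in\CC(X,D)_+\mid[a(x)]\leq f(x)\text{ for all }x\in X\}\,.
\]

\begin{proposition}\label{prop:directed}
Let $X$ be a compact metric space of dimension at most one, and let $f\in\Lsc(X,\Cu(A))$. Given $a_1,a_2\in P_f$ and $\epsilon>0$, there is $a\in P_f$ with $(a_i-\epsilon)_+\precsim a$ for $i=1,2$.
\end{proposition}

\begin{proof}
Say that $s\in\Cu(A)$ is a \emph{bound near $x$} if $[(a_i(y)-\epsilon)_+]\leq s$ for $i=1,2$ and all $y$ in a neighbourhood of $x$. Let
\[
\Omega_x=\{c\in D_+\mid s\ll[c]\ll f(x)\text{ for some bound $s$ near $x$}\}\,.
\]
Since $[(a_i(x)-\epsilon/2)_+]\ll f(x)$, two applications of \eqref{eq:cut} give $s$ and $c$ with
\[
[(a_i(x)-\epsilon/2)_+]\leq s\ll[c]\ll f(x)\qquad(i=1,2)\,.
\]
For $y$ close to $x$ we have $\|a_i(y)-(a_i(x)-\epsilon/2)_+\|<\epsilon$. So $s$ is a bound near $x$, and $\Omega_x\neq\varnothing$.

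Let $c_1,c_2\in\Omega_x$, with bounds $s_j\ll[c_j]$ near $x$. By \eqref{eq:cut} there is $d\in D_+$ with $[c_1],[c_2]\leq[d]\ll f(x)$. For all $y$ in a neighbourhood of $x$, we have $[d]\ll f(y)$, and $s_1$ and $s_2$ are bounds near $y$. For these $y$, the path from $c_j$ to $d$ that Lemma \ref{lem:path} associates with $s_j\ll[c_j]\leq[d]$ lies in $\Omega_y$. The two paths together join $c_1$ to $c_2$.

By Lemma \ref{lem:selection} there is $a\in\CC(X,D)_+$ with $a(x)\in\Omega_x$ for all $x$. Then $a\in P_f$, and $(a_i(x)-\epsilon)_+\precsim a(x)$ for all $x$. Theorem \ref{thm:embedding} finishes the proof.
\end{proof}

\begin{theorem}[Antoine, Perera, Santiago]\label{thm:main}
Suppose that $A$ is a separable C$^*$-algebra of stable rank one whose closed two-sided ideals all have trivial $\mathrm{K}_1$. For every second countable, locally compact Hausdorff space $X$ of dimension at most one, $\Lsc(X,\Cu(A))$ is an object of $\Cu$, and
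\[
\alpha\colon\Cu(\CC_0(X,A))\to\Lsc(X,\Cu(A))\,,\qquad\alpha([a])(x)=[a(x)]\,,
\]
is an isomorphism in that category.
\end{theorem}

\begin{proof}
It is enough to show that the additive map $\alpha$ is a surjective order embedding. Its range is then an ordered monoid isomorphic to $\Cu(\CC_0(X,A))$, and both assertions follow because suprema and $\ll$ are defined by the order.

Assume first that $X$ is compact, hence metrisable. Then $\alpha$ is an order embedding by Theorem \ref{thm:embedding}. Given $f\in\Lsc(X,\Cu(A))$, consider
\[
\Sigma=\{[(a-\epsilon)_+]\mid a\in P_f,\ \epsilon>0\}\subseteq\Cu(\CC(X,A))\,.
\]
This set is upward directed. Indeed, given $a_1,a_2\in P_f$ and $\epsilon_1,\epsilon_2>0$, apply Proposition \ref{prop:directed} with $\epsilon<\min(\epsilon_1,\epsilon_2)$. We obtain $a\in P_f$ with $[(a_i-\epsilon_i)_+]\ll[a]$ for $i=1,2$, and by \eqref{eq:cut} a cut-down of $a$ dominates both classes.

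Let $Q$ be a countable dense subset of $P_f$, which exists because $\CC(X,D)$ is separable. If $a\in P_f$, $a'\in Q$ and $\|a-a'\|<1/n$, then $(a-2/n)_+\precsim(a'-1/n)_+$. So the countably many classes $[(a'-1/n)_+]$ are cofinal in $\Sigma$. Being directed, $\Sigma$ therefore contains a cofinal increasing sequence. Let $[b]$ be its supremum.

Since $\alpha$ takes this supremum to the pointwise one, $\alpha([b])\leq f$. For the reverse inequality, fix $x\in X$ and $d\in D_+$ with $[d]\ll f(x)$. Choose a continuous $\lambda\colon X\to[0,1]$ with $\lambda(x)=1$ that vanishes outside the open set $\{y\mid[d]\ll f(y)\}$. Then $\lambda d\in P_f$, so $(\lambda d-\epsilon)_+\precsim b$ for all $\epsilon>0$. Hence $\lambda d\precsim b$, and $[d]\leq[b(x)]$. As $f(x)$ is a supremum of such classes $[d]$, we conclude that $\alpha([b])=f$.

If $X$ is not compact, let $X^+=X\cup\{\infty\}$ be its one-point compactification. It is metrisable and is a countable union of closed sets of dimension at most one. So $\dim X^+\leq1$ by the countable sum theorem \cite[Theorem 3.1.8]{engelking}. Since $\CC_0(X,D)$ is an ideal of $\CC(X^+,D)$, Theorem \ref{thm:embedding} and Proposition \ref{prop:basic}~(iv) show that $\alpha$ is an order embedding. Any $f\in\Lsc(X,\Cu(A))$ extends to $X^+$ by $f(\infty)=0$, and the extension is lower semicontinuous because $s\ll0$ only for $s=0$. By the compact case, it has the form $x\mapsto[b(x)]$ with $b\in\CC(X^+,D)_+$. Now $[b(\infty)]=0$ forces $b(\infty)=0$. Thus $b\in\CC_0(X,D)$ and $\alpha([b])=f$.
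\end{proof}

\begin{remark}
{\rm The hypotheses on stable rank and on $\mathrm{K}_1$ were used only to choose $u$ in Lemma \ref{lem:bass}. The same proof therefore gives Theorem \ref{thm:main} for every separable C$^*$-algebra $A$ such that $B\subseteq\overline{\GL_0(B^\sim)}$ for all hereditary subalgebras $B$ of $A\otimes\K$.}
\end{remark}

\end{document}
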